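\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{Twisted Alexander polynomials distinguish fibered hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The twisted Alexander polynomials of irreducible finite representations, each accompanied only by the order of the image, determine a fibered hyperbolic knot among hyperbolic knots, up to mirror image and reversal. Every nontrivial knot has a two-dimensional representation whose polynomial is not a unit. The polynomials of permutation representations do not distinguish all prime knots.
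\end{abstract}

\maketitle

\section{Introduction}

X-S Lin \cite{lin} and M Wada \cite{wada} attached a polynomial $\Delta_\rho(t)$ to each linear representation $\rho$ of a knot group, and P Kirk and C Livingston \cite{kl} described it homologically. D Silver and S Williams \cite{sw} proved that for a nontrivial knot some finite permutation representation has a polynomial that is not a unit. S Friedl and S Vidussi gave another proof \cite{fv07}. They later showed that finite representations detect fibering \cite{fv11,fv13} and genus \cite{fv15}, and hence the trefoil and figure-eight knots.

None of these results bounds the dimension of the representation independently of the knot. Our first theorem gives the best possible bound.

\begin{mainthm}\label{A}
The group of a nontrivial knot has an irreducible representation in $SU(2)$ whose twisted Alexander polynomial is not a unit of $\C[t^{\pm1}]$. For infinitely many primes $p$, it has an absolutely irreducible representation in $SL_2(\F_p)$ whose polynomial is not a unit of $\F_p[t^{\pm1}]$.
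\end{mainthm}

Dimension one does not suffice, since it yields only rescalings $\Delta(ct)$ of the Alexander polynomial.

A larger question, raised in \cite{fvsurvey}, is whether twisted polynomials distinguish prime knots from one another. X Xu \cite{xu} has recently proved that lattices in $PSL_2(\C)$ are distinguished by their finite quotients, and I Biswas and S Singh \cite{bs} deduced that finite quotients with one marked element determine every knot. So if each polynomial is labeled with the isomorphism type of the image of its representation, then the labels alone distinguish hyperbolic knots. What do the polynomials know when the groups are not named?

For a knot $k$ with group $\pi$, define a set of polynomials up to units by
\[
\A_N(k)=\{\Delta_\rho(t) : \rho \text{ is an irreducible complex representation with } |\rho(\pi)|=N\}.
\]
No multiplicities are recorded. Every $\A_N(k)$ is nonempty, because $\pi$ has cyclic quotients of all orders.

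\begin{mainthm}\label{B}
Let $k$ and $k'$ be hyperbolic knots, at least one of them fibered. If $\A_N(k)=\A_N(k')$ for every $N$, then $k$ and $k'$ are equivalent up to mirror image and reversal.
\end{mainthm}

One would most like a theorem for all prime knots, using only the permutation representations of \cite{sw} and no information about their images. That statement is false.

\begin{mainthm}\label{C}
{\rm(1)} There are prime fibered knots with nonisomorphic groups $\pi,\pi'$ such that, for every $N$, some bijection $\Hom(\pi,S_N)\to\Hom(\pi',S_N)$ preserves twisted Alexander polynomials.

{\rm(2)} There are infinitely many knots for which the polynomials of the regular representations of all finite quotients form the set $\{0,1\}$.
\end{mainthm}

The knots in Theorem \ref{C} are satellites. We do not know whether Theorem \ref{B} holds for all pairs of hyperbolic knots, or whether the order $N$ can be forgotten for hyperbolic knots.

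Theorem \ref{A} rests on a theorem of R Zentner \cite{zentner}, which builds on work of P Kronheimer and T Mrowka \cite{km}. For Theorem \ref{B} we recover the finite quotients from the polynomials, and use Xu's theorem only in the last step. Twisted Lefschetz numbers count periodic orbits of the monodromy \cite{jiang}. Y Liu \cite{liu} used them to match orbits, starting from an isomorphism of profinite completions. Here no isomorphism is given. Instead we label orbits by distinct prime orders, using a theorem of D Futer and D Wise \cite{fw}, and read the labels from the polynomial by congruences. The labeling is a variant of Wise's omnipotence theorem \cite{wise}. Our use of induced characters has a precedent in the reconstruction of number fields from $L$--series \cite{cdlms}.

\section{Preliminary material}

\subsection{Twisted Alexander polynomials}

Let $X$ be the exterior of a knot, $\pi$ its group, $x$ a meridian and $\epsilon\colon\pi\to\Z$ the abelianization with $\epsilon(x)=1$. Let $R$ be $\Z$ or a field, and $\Lambda=R[t^{\pm1}]$. A representation $\rho$ on a free $R$--module $V$ of finite rank gives an action $t^\epsilon\otimes\rho$ on $\Lambda\otimes V$. We write $\Delta_\rho$ and $\Delta^0_\rho$ for the orders of $H_1(X;\Lambda\otimes V)$ and $H_0(X;\Lambda\otimes V)$, and $\doteq$ for equality up to units.

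Let $A_\rho(t)$ be the twisted Fox matrix of a deficiency-one Wirtinger presentation, with the columns belonging to $x$ deleted. By \cite[Theorem 4.1]{kl},
\begin{equation}\label{wada}
\frac{\Delta_\rho}{\Delta_\rho^0}\doteq\frac{\det A_\rho(t)}{\det(t\rho(x)-I)}.
\end{equation}
When it is nonzero, this quotient is the twisted Reidemeister torsion of $X$. The module $H_0(X;\Lambda\otimes V)$ consists of the coinvariants of $[\pi,\pi]$ in $V$. It therefore vanishes if $\rho$ is absolutely irreducible of dimension greater than one.

\subsection{Periodic orbits}\label{orbits}

In this subsection the knot is fibered and hyperbolic, of genus $g$. Then $X$ is the mapping torus of a pseudo-Anosov map $\phi$ of the fiber $S$, with dilatation $\lambda>1$. We take the usual representative, for which every iterate has isolated fixed points.

A periodic orbit $\delta$ of least period $|\delta|$ determines a conjugacy class in $\pi$ with $\epsilon(\delta)=|\delta|$. We choose a representative and denote it also by $\delta$. Call $\delta$ \emph{regular} if it avoids $\partial S$ and the singular points. All but finitely many orbits are regular. Let $i(\delta^j)$ be the fixed point index of $\phi^{j|\delta|}$ at a point of $\delta$. We use the following standard facts \cite{flp,jg}.
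\begin{itemize}
\item The number of fixed points of $\phi^m$ is asymptotic to $\lambda^m$.
\item Interior orbits represent nonperipheral elements that are not proper powers, and distinct interior orbits are not conjugate.
\item The indices are bounded, and equal $\pm1$ on regular orbits. Moreover $i(\delta^{jq})=i(\delta^j)$ for all $\delta$ and $j$, if $q$ is a sufficiently large prime.
\end{itemize}

Let $\rho$ be an irreducible complex representation of dimension $d>1$. Then $H_1(X;\Lambda\otimes V)\cong H_1(S;V)$ has dimension $(2g-1)d$, and $\Delta_\rho$ is the characteristic polynomial of $t$ on this space. The other twisted homology groups of $S$ vanish. By the twisted Lefschetz formula \cite{jiang}, $\Delta_\rho$ determines the numbers
\begin{equation}\label{lef}
\sum_{|\delta|\text{ divides }M}|\delta|\; i(\delta^{M/|\delta|})\,\tr\rho(\delta^{M/|\delta|}),\qquad M\ge1.
\end{equation}
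Up to sign they are the power sums of its roots, or of their inverses, according to convention.

\begin{lemma}\label{count}
Let $\Gamma$ be a normal subgroup of finite index, with $G=\pi/\Gamma$ and $\epsilon(\Gamma)=n\Z$. Let $m\to\infty$ through multiples of $n$.
\begin{enumerate}
\item The number of regular orbits of period $m$ in $\Gamma$ is asymptotic to $n\lambda^m/(m|G|)$.
\item Let $\ell$ be prime, and let $u\colon\Gamma\to\Z/\ell$ be a homomorphism that is not a multiple of $\epsilon/n$. The proportion of these orbits having a $\pi$--conjugate in $\ker u$ is at most $|G|/\ell+o(1)$.
\item For a fixed nonzero $u\in H^1(\Gamma;\Q)$, the proportion having a $\pi$--conjugate in $\ker u$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite cover of $X$ on whose group $\epsilon$ has image $n\Z$ is the mapping torus of a pseudo-Anosov map with dilatation $\lambda^n$. Counting fixed points, we find that it contains asymptotically $n\lambda^m/m$ closed lifts of regular orbits of period $m$. An orbit in $\Gamma$ has $|G|$ closed lifts to the cover defined by $\Gamma$. This proves (1).

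In (2) we have $\epsilon(\ker u)=n\Z$, and each lift killed by $u$ has $\ell$ closed lifts to the cover defined by $\ker u$. So $u$ kills asymptotically $n\lambda^m/(m\ell)$ lifts, and (2) follows.

In (3), if $u$ is proportional to $\epsilon$ then it kills no orbit. Otherwise make $u$ integral and apply (2) with $\ell$ arbitrarily large.
\end{proof}

\subsection{Finite quotients}\label{quot}

Call a finite-index normal subgroup $\Gamma$ \emph{faithful} if $\pi/\Gamma$ acts faithfully on $H^1(\Gamma;\Q)$.

\begin{lemma}\label{central}
Let $\tilde\Gamma$ be a finite-index normal subgroup of a knot group $\pi$, and let $\Gamma$ be the kernel of the action of $\pi$ on $H^1(\tilde\Gamma;\Q)$. Then restriction $H^1(\Gamma;\Q)\to H^1(\tilde\Gamma;\Q)$ is an isomorphism, $\Gamma$ is faithful, and $\Gamma/\tilde\Gamma$ is central in $\pi/\tilde\Gamma$.
\end{lemma}

\begin{proof}
The first two claims follow by transfer. Let $Y$ be the cover defined by $\tilde\Gamma$. Since $\chi(X)=0$, the rational representations $H_1Y$ and $H_0Y\oplus H_2Y$ of $\pi/\tilde\Gamma$ are isomorphic. The second contains the permutation representation on the components of $\partial Y$. An element of $\Gamma/\tilde\Gamma$ therefore preserves every boundary component, and so lies in every conjugate of the image of the peripheral subgroup. It commutes with all meridians, and these generate.
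\end{proof}

Now assume that the knot is hyperbolic. By a theorem of D Cooper and D Futer \cite{cf}, $\pi$ acts freely and cocompactly on a CAT(0) cube complex $\tilde Z$ dual to finitely many immersed quasi-Fuchsian surfaces. Fix this action, subdividing so that every nontrivial element has a combinatorial axis. Call an element \emph{transverse} if none of its nontrivial powers stabilizes a hyperplane.

The surface groups are separable \cite{wise}. So each surface has a finite cover that embeds as a two-sided nonseparating surface in a finite cover of $X$ \cite{ln}. The dual cohomology class is nonzero and vanishes on that surface. Hence every sufficiently deep finite-index normal subgroup $\Gamma$ has the following property.
\begin{itemize}
\item[$(*)$] For each hyperplane stabilizer $H$, some nonzero class in $H^1(\Gamma;\Q)$ vanishes on $H\cap\Gamma$.
\end{itemize}
There are finitely many conjugacy classes of stabilizers. If the knot is fibered and $(*)$ holds, then by Lemma \ref{count}(3) the proportion of transverse orbits among those of period $m$ in $\Gamma$ tends to $1$.

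Omnipotence prescribes orders in finite quotients only up to an uncontrolled common factor. We need prime orders exactly.

\begin{lemma}\label{label}
Let $\gamma_1,\dots,\gamma_s$, $s\ge1$, be transverse nonperipheral elements that are not proper powers, with $\gamma_i$ not conjugate to $\gamma_j^{\pm1}$ for $i\neq j$. Let $\mathcal D$ be a finite set of elements, none conjugate into any $\langle\gamma_i\rangle$. For all sufficiently large primes $q_1,\dots,q_s$, the group
\[
\bar\pi=\pi/\langle\!\langle\gamma_1^{q_1},\dots,\gamma_s^{q_s}\rangle\!\rangle
\]
is residually finite with trivial center. In $\bar\pi$, each $\gamma_i$ has order $q_i$ and each element of $\mathcal D$ has infinite order.
\end{lemma}

\begin{proof}
Let $P\cong\Z^2$ be the peripheral subgroup. Adjoin to $P$ the groups $\langle\gamma_i\rangle$ and, up to conjugacy, the maximal cyclic subgroups containing the nonperipheral elements of $\mathcal D$. Then $\pi$ is hyperbolic relative to this collection. The group-theoretic Dehn filling theorem \cite{osin,gm} gives the statements about orders. It also shows that $P$ embeds in $\bar\pi$ and that $\bar\pi$ is hyperbolic relative to $P$. Since $P$ is proper, infinite, torsion-free and almost malnormal, the center of $\bar\pi$ is trivial.

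We next use \cite[Theorem 3.5]{fw}, which says the following. Let $\langle Z\mid Y_1,\dots,Y_s\rangle$ be a compact $C'(1/20)$ cubical presentation in which each $Y_i$ deformation retracts to a closed geodesic. Suppose that each hyperplane of $Y_i$ has contractible complement, and has an embedded carrier of diameter less than $1/20$ of the systole of $Y_i$. Then the presented group acts properly and cocompactly on a CAT(0) cube complex.

Take $Z=\pi\backslash\tilde Z$. Let $\tilde Y_i$ be the convex hull of an axis of $\gamma_i$. It is $\langle\gamma_i\rangle$--cocompact by \cite{sagw}. Put $Y_i=\langle\gamma_i^{q_i}\rangle\backslash\tilde Y_i$. This complex retracts to the image of the axis, and its systole tends to infinity with $q_i$.

If a hyperplane carrier met $\tilde Y_i$ in a set of sufficiently large diameter, then by cocompactness and local finiteness a power of $\gamma_i$ would stabilize that hyperplane. So these intersections have uniformly bounded diameter. Likewise, distinct translates of $\tilde Y_1,\dots,\tilde Y_s$ have uniformly bounded intersections, since otherwise they would be stabilized by a common nontrivial element. The bounds do not depend on the $q_i$. Hence the small cancellation and carrier conditions hold when the $q_i$ are large.

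Each hyperplane of $\tilde Y_i$ crosses the axis, and its translates under $\gamma_i^{q_i}$ are disjoint. The complement of its image in $Y_i$ is homeomorphic to the convex region between consecutive translates, and so is contractible.

Thus $\bar\pi$ is cocompactly cubulated. A cocompactly cubulated group that is hyperbolic relative to virtually abelian subgroups is virtually special \cite{or}, and hence residually finite.
\end{proof}

We need two arithmetic facts.

\begin{lemma}\label{primes}
Given positive integers $e$ and $b$, there is an integer $C_0$ with the following property. For every $d$, there are infinitely many primes $p\equiv1\pmod e$ such that $\gcd(d,|GL_b(\F_p)|)$ divides $C_0$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, choose $p>d$ congruent to $1+2e$ modulo a high power of $2e$, and a primitive root modulo $\ell^2$ for each prime $\ell$ dividing $d$ but not $2e$. We must bound the $\ell$--part of $p^j-1$ for $\ell\mid d$ and $j\le b$. If $\ell\mid 2e$, it equals that of $(1+2e)^j-1$. Otherwise it is trivial unless $\ell-1$ divides $j$, in which case it divides $\ell j$.
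\end{proof}

\begin{lemma}\label{mann}
Distinct roots of unity $\zeta_1,\dots,\zeta_s$ are linearly independent over $\Q$ if every prime dividing their orders exceeds $s$.
\end{lemma}

\begin{proof}
By Mann's theorem \cite{mann}, the ratios of the roots in a minimal relation have orders dividing the product of the primes up to $s$. These ratios would all be $1$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $y$ be the longitude commuting with $x$. A representation in $SU(2)$ is conjugate to one for which $x$ and $y$ are diagonal, with first entries $e^{i\alpha}$ and $e^{i\beta}$, where $(\alpha,\beta)\in[0,\pi]\times\mathbb R/2\pi\Z$. For a nontrivial knot, the set of pairs that occur contains a homologically nontrivial closed curve in this cylinder \cite[Theorem 7.1]{zentner}. By compactness, there are representations $\rho_n\to\rho$ with $\rho_n(y)\ne I$ and $\rho(y)=I$. The $\rho_n$ are nonabelian, and hence irreducible.

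Suppose that $\rho$ is irreducible. Choose $s$ on the unit circle such that $s\rho(x)$ has eigenvalue $1$, and let $V_s$ be the unitary representation $s^\epsilon\rho$. Then $H_0(\partial X;V_s)\neq0$, while $H_0(X;V_s)=0$. If $H_1(X;V_s)$ vanished, then so would $H_*(X;V_s)$, because $\chi(X)=0$. Duality would give $H_*(X,\partial X;V_s)=0$, and hence $H_*(\partial X;V_s)=0$, a contradiction. Since $H_0(X;\Lambda\otimes V)=0$, the nonzero space $H_1(X;V_s)$ is the quotient of $H_1(X;\Lambda\otimes V)$ by $t-s$. Thus $\Delta_\rho(s)=0$.

Suppose instead that $\rho$ is abelian, and let $a^{\pm1}$ be the eigenvalues of $\rho(x)$. For $\rho_n$, the right side of \eqref{wada} is a Laurent polynomial $W_n\doteq\Delta_{\rho_n}$. Division by a monic quadratic with constant term $1$ is continuous. So $W_n$ converges to a Laurent polynomial
\[
W\doteq\frac{\Delta(at)\,\Delta(a^{-1}t)}{(at-1)(a^{-1}t-1)}.
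\]
It follows that the Alexander polynomial $\Delta$ is not a unit (compare \cite{klassen}). Hence it has degree at least two, and so does $W$. For large $n$, the polynomial $W_n$ has two nonzero coefficients and therefore a nonzero root.

In either case we have an irreducible representation $\sigma$, and a nonzero root $s$ of its polynomial \eqref{wada}. Choose $c\in[\pi,\pi]$ with $\tr\sigma(c)\ne2$. The matrix entries of $\sigma$, together with $s^{\pm1}$ and $(\tr\sigma(c)-2)^{-1}$, generate a finitely generated subring of $\C$. This ring contains the coefficients of the polynomial. It maps to a number field by the Nullstellensatz, and hence onto $\F_p$ for infinitely many $p$. The reduction of $\sigma$ is absolutely irreducible because $\tr\sigma(c)\neq2$ in $\F_p$. By \eqref{wada}, its polynomial vanishes at the image of $s$. \qed

\section{Proof of Theorem \ref{B}}

A nonfibered knot has a finite quotient whose regular representation has polynomial zero \cite{fv13}. Some irreducible summand then has polynomial zero, which never happens for a fibered knot. Hence both knots are fibered. Comparing the sets $\A_1$ shows that they have the same genus $g$.

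Objects belonging to $k'$ will carry a prime. By symmetry, we may assume that the dilatations satisfy $\lambda\ge\lambda'$.

\begin{prop}\label{key}
If $\Gamma_1\subset\pi$ is faithful and satisfies $(*)$, then $G_1=\pi/\Gamma_1$ is a quotient of $\pi'$.
\end{prop}

\begin{proof}
We may assume that $G_1$ is nontrivial. We choose in turn cohomology classes $u_i$, a period $m$, primes $q_\gamma$, a finite quotient $G$ and primes $p_i$. Each choice depends only on the earlier ones.

\smallskip
\emph{Step 1: Cohomology classes.}
Let $K$ be the field of $|G_1|$th roots of unity. It is a splitting field for $G_1$. Let $W\subset H^1(\Gamma_1;\Q)$ be the subspace of classes with $G_1$--average zero. For each isomorphism type of irreducible submodule of $W\otimes K$, choose one copy $U$. Choose a basis $e_1,\dots,e_D$ of $U$ whose members take algebraic integer values. Let $u_1,\dots,u_r$ be the list of all these basis vectors, together with the sum $e_1+\dots+e_D$ for each $U$. The group $G_1$ acts faithfully on the sum of the modules $U$.

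Let $L_i$ be the $K$--span of the functions
\[
G_1\to K,\qquad h\mapsto u_i(hch^{-1})\qquad(c\in\Gamma_1).
\]
If $u_i\in U$, then $L_i$ is naturally the dual of $U$. Denote its dimension by $D_i$.

We claim that a permutation $s$ of $G_1$ that preserves every $L_i$ is a right translation. For each $U$, define a representation $R$ by
\[
e_j(hch^{-1})=\sum_l R_{jl}(h)e_l(c).
\]
The space attached to $e_j$ is spanned by the entries of the $j$th row of $R$. So $s$ multiplies that row on the right by a constant matrix $T_j$. The same holds for the sum of the rows, with a matrix $T$. The functions $R_{jl}$ are linearly independent, so $T_j=T$ for all $j$. Thus $R(s(h))=R(h)T$, and $T=R(s(1))$. By faithfulness, $s(h)=h\,s(1)$, as claimed.

Take $C_0$ from Lemma \ref{primes} with $e=|G_1|$ and $b=\dim H^1(\Gamma_1;\Q)$. Put $C=|G_1|C_0^r$.

\smallskip
\emph{Step 2: The period.}
Write $\epsilon(\Gamma_1)=n\Z$ and $a_m=n\lambda^m/(m|G_1|)$. Let $m$ be $n$ times a prime greater than $C$. Let $\cL$ be the set of transverse regular orbits $\gamma\in\Gamma_1$ of period $m$ for which the vectors
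\begin{equation}\label{distinct}
\bigl(u_1(h\gamma h^{-1}),\dots,u_r(h\gamma h^{-1})\bigr),\qquad h\in G_1,
\end{equation}
are distinct. For large $m$, the following statements hold.
\begin{itemize}
\item[(a)] $|\cL|\ge0.95\,a_m$.
\item[(b)] No nonzero class in $W\otimes K$ vanishes on as many as $a_m/(2|G_1|^C)$ members of $\cL$.
\item[(c)] Among the orbits of $k'$ with period dividing $m$, at most $0.05\,a_m$ fail to be regular of period $m$.
\item[(d)] A normal subgroup of $\pi'$ whose index divides $C$ and is a multiple of $|G_1|$ contains at most $1.1\,a_m$ regular orbits of period $m$.
\end{itemize}

Indeed, if two of the vectors \eqref{distinct} agree, then one of finitely many fixed nonzero classes vanishes on $\gamma$. Such a class may be taken rational, by using a $\Q$--basis of $K$. So (a) follows from $(*)$ and Lemma \ref{count}.

For (b), fix a prime $\ell>4|G_1|^{C+1}$. It suffices to consider primitive integral classes in $W$. Such a class is nonzero modulo $\ell$ and has average zero, so it is not a multiple of $\epsilon/n$ modulo $\ell$. There are finitely many reductions, and we apply Lemma \ref{count}(2) to each.

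Statement (c) holds because $\lambda'\le\lambda$. In (d) there are finitely many subgroups. Suppose that one of them contains an orbit of period $m$, and let $n'\Z$ be its image under $\epsilon'$. Then $n'$ divides both $m$ and $C$, and hence divides $n$. Now apply Lemma \ref{count}(1) to $k'$.

Fix $m$ satisfying (a)--(d).

\smallskip
\emph{Step 3: Labeling the orbits.}
Apply Lemma \ref{label} to $\cL$, taking $\mathcal D$ to be the set of all other orbits of $k$ with period dividing $m$. Choose distinct primes $q_\gamma$, $\gamma\in\cL$, large enough for that lemma and for the statement about indices in Section \ref{orbits}, for both knots. We also require
\begin{equation}\label{qlarge}
q_\gamma>C\sum|\delta|\,\max_j|i(\delta^j)|,
\end{equation}
where the sum is over the orbits of both knots with period dividing $m$. In particular $q_\gamma$ exceeds $C$ and $m$. Put $M_0=m\max q_\gamma$.

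The group $G_1$ is a quotient of $\bar\pi$, and $\bar\pi$ is residually finite with trivial center. So $\bar\pi$ has a finite quotient $\pi/\tilde\Gamma$, with $\tilde\Gamma\subset\Gamma_1$, in which the following elements are noncentral: all $\gamma\in\cL$, and all $\delta^j$ with $\delta\in\mathcal D$ and $1\le j\le M_0$. Let $\Gamma$ be the faithful subgroup given by Lemma \ref{central}. It lies in $\Gamma_1$, because $\Gamma_1$ is faithful. In $G=\pi/\Gamma$,
\begin{equation}\label{orders}
\text{each $\gamma\in\cL$ has order $q_\gamma$, and each $\delta\in\mathcal D$ has order greater than $M_0$.}
\end{equation}
Put $d=|G|$.

\smallskip
\emph{Step 4: The representations.}
Choose distinct large primes $p_0,\dots,p_r$ as in Lemma \ref{primes}. We will impose finitely many lower bounds on them, all determined by the choices already made.

Each $p_i$ splits completely in $K$. For $i\ge1$, reduce $u_i$ modulo a prime above $p_i$, and identify $\F_{p_i}$ with the group of $p_i$th roots of unity. This gives a character $\chi_i$ of $\Gamma$. Since $\Gamma$ is faithful and $p_0$ is large, there is also a character $\chi_0$ of $\Gamma$ of order $p_0$ with trivial stabilizer in $G$. The representation
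\[
\rho=\Ind_\Gamma^\pi(\chi_0\chi_1\cdots\chi_r)
\]
is irreducible of dimension $d$.

We have $\rho(\Gamma)=P_0\times\dots\times P_r$, where $P_i$ is the $p_i$--group of functions $h\mapsto\chi_i(hch^{-1})$, $c\in\Gamma$. For $i\ge1$, these functions are defined on $G_1$. When $p_i$ is large, $P_i$ is the reduction of $L_i$ and has order $p_i^{D_i}$.

By hypothesis, $\pi'$ has an irreducible representation $\rho'$ with $\Delta_{\rho'}\doteq\Delta_\rho$ and
\[
|\rho'(\pi')|=|\rho(\pi)|=d\,|P_0|\cdots|P_r|.
\]
The polynomial has degree $(2g-1)d>2g$, so $\rho'$ also has dimension $d$. By Jordan's theorem, its image has an abelian normal subgroup whose index is bounded in terms of $d$. As the $p_i$ are large, the image therefore has an abelian normal subgroup $P_0'\times\dots\times P_r'$ of index $d$, with $|P_i'|=|P_i|$.

Let $\Gamma'\subset\pi'$ be the preimage of this subgroup, and put $G'=\pi'/\Gamma'$. By Frobenius reciprocity and equality of dimensions,
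\[
\rho'=\Ind_{\Gamma'}^{\pi'}(\chi_0'\chi_1'\cdots\chi_r'),
\]
where $\chi_i'$ has order a power of $p_i$. As before, $P_i'$ is the group of functions $h\mapsto\chi_i'(hch^{-1})$, $c\in\Gamma'$.

Let $H'$ be the image of $G'$ in the automorphism group of $P_1'\times\dots\times P_r'$. For $i\ge1$, the functions in $P_i'$ are defined on $H'$. The order of $H'$ divides $d$, so it is prime to the $p_i$. Hence $H'$ acts faithfully on the product of the Frattini quotients of the $P_i'$. Each of these has dimension at most $b$. By the choice of the primes, $|H'|$ divides $C_0^r$.

\smallskip
\emph{Step 5: Reading the labels.}
For $c\in\Gamma$, define an element of the group ring $\Q[(\C^\times)^r]$ by
\[
\langle c\rangle=\frac1{|G_1|}\sum_{h\in G_1}\bigl[\chi_1(hch^{-1}),\dots,\chi_r(hch^{-1})\bigr].
\]
Put $\langle c\rangle=0$ for $c\notin\Gamma$. Define $\langle c\rangle$ for $c\in\pi'$ in the same way, using $\Gamma'$, $H'$ and the $\chi_i'$. All these elements lie in $E=\frac1C\Z[(\C^\times)^r]$. Set
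\[
T_M=\sum_{|\delta|\text{ divides }M}|\delta|\;i(\delta^{M/|\delta|})\,\langle\delta^{M/|\delta|}\rangle,
\]
and define $T_M'$ similarly for $k'$.

The numbers \eqref{lef} agree for $\rho$ and $\rho'$. For $M\le M_0$, each is an integer combination of roots of unity, and the number of terms is bounded independently of the $p_i$. By Lemma \ref{mann}, the two combinations agree formally. Project each root of unity to its $p_1$--, \dots, $p_r$--primary components, and divide by $d$. We obtain
\[
T_M=T_M'\qquad(M\le M_0).
\]
By \eqref{orders}, $T_m=0$. Hence $T_m'=0$.

Fix $\gamma\in\cL$ and put $q=q_\gamma$. In $T_{mq}$ and $T_{mq}'$, the orbits with period divisible by $q$ contribute elements of $qE$. The other orbits have period dividing $m$. On the side of $k$, only $\gamma$ contributes among these, by \eqref{orders}.

On the side of $k'$, the orbits $\delta$ with $\delta^{m/|\delta|}\in\Gamma'$ together contribute the image of $T_m'$ under the $q$th power map. This is zero. The remaining contributions come from the orbits $\delta$ for which $\delta^{m/|\delta|}$ has order exactly $q$ in $G'$. Call these the \emph{partners} of $\gamma$. We have shown that
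\begin{equation}\label{partners}
\pm m\langle\gamma^q\rangle=\sum_{\text{partners }\delta}|\delta|\;i(\delta^{mq/|\delta|})\,\langle\delta^{mq/|\delta|}\rangle
\end{equation}
modulo $qE$. By \eqref{qlarge}, the coefficients are so small that \eqref{partners} is an equality.

\smallskip
\emph{Step 6: Most orbits have one partner.}
By \eqref{partners}, every $\gamma\in\cL$ has a partner. Distinct members of $\cL$ have disjoint sets of partners. By (a) and (c), there are at least $0.9\,a_m$ members all of whose partners are regular of period $m$.

For such a member, divide \eqref{partners} by $m$. The vectors \eqref{distinct} remain distinct after reduction modulo large primes. So the nonzero coefficients on the left are $\pm1/|G_1|$. The coefficients on the right lie in $\frac1{|H'|}\Z$. Hence $|G_1|$ divides $|H'|$.

No $q_\gamma$ divides $|H'|$, so partners of period $m$ lie in the kernel of $\pi'\to H'$. By (d), there are at most $1.1\,a_m$ regular ones. It follows that at least $a_m/2$ members $\gamma$ of $\cL$ have exactly one partner $\gamma'$, and that for these
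\[
\langle\gamma^{q_\gamma}\rangle=\langle\gamma'^{\,q_\gamma}\rangle .
\]
For each of them there is a surjective function $\beta\colon H'\to G_1$ such that
\begin{equation}\label{beta}
\chi_i'(h\gamma'^{\,q_\gamma}h^{-1})=\chi_i\bigl(\beta(h)\gamma^{q_\gamma}\beta(h)^{-1}\bigr)\qquad(h\in H',\ 1\le i\le r).
\end{equation}
There are at most $|G_1|^C$ functions $H'\to G_1$. So one function $\beta$ serves for a set $\mathcal S\subset\cL$ with at least $a_m/(2|G_1|^C)$ members.

\smallskip
\emph{Step 7: The group law.}
By (b), the functions $h\mapsto u_i(h\gamma h^{-1})$, $\gamma\in\mathcal S$, span $L_i$. There are finitely many subsets of $\cL$. So for large $p_i$, the functions on $G_1$ that appear in \eqref{beta} generate $P_i$. Thus composition with $\beta$ embeds $P_i$ in $P_i'$. The two groups have the same order, and therefore
\[
P_i'=\{f\circ\beta: f\in P_i\}\qquad(1\le i\le r).
\]

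Fix $h_0\in H'$. The translation $h\mapsto hh_0$ preserves each $P_i'$, and the functions in $P_1,\dots,P_r$ separate the points of $G_1$. Hence there is a permutation $s$ of $G_1$ with $\beta(hh_0)=s(\beta(h))$, and $s$ preserves each $P_i$. There are finitely many permutations of $G_1$. So for large $p_i$, a permutation that preserves the reduction $P_i$ also preserves $L_i$. By Step 1, $s$ is right translation by an element $\theta(h_0)$:
\[
\beta(hh_0)=\beta(h)\,\theta(h_0)\qquad(h,h_0\in H').
\]
This identity shows that $\theta\colon H'\to G_1$ is a homomorphism. It is surjective because $\beta(h)=\beta(1)\theta(h)$.
\end{proof}

We now finish the proof of the theorem. Let $\tilde\Gamma$ be any finite-index normal subgroup of $\pi$ that satisfies $(*)$. The faithful subgroup given by Lemma \ref{central} also satisfies $(*)$. By Proposition \ref{key}, the quotient of $\pi/\tilde\Gamma$ by its center is a quotient of $\pi'$. Taking an inverse limit, we obtain an epimorphism of profinite groups
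\[
f\colon\widehat{\pi'}\to\widehat\pi/\mathcal Z,
\]
where $\mathcal Z$ is the center of $\widehat\pi$.

Let $F$ and $F'$ be the fiber groups, both free of rank $2g$. Then $\widehat\pi=\widehat F\rtimes\widehat\Z$, and $\widehat F$ has trivial center \cite{rz}. So $\mathcal Z\cap\widehat F=1$, and $\widehat\pi$ is the fiber product of $\widehat\pi/\mathcal Z$ and $\widehat\Z$ over the abelianization of $\widehat\pi/\mathcal Z$.

Two epimorphisms from $\widehat\Z$ onto the same group differ by a unit of $\widehat\Z$. Hence, for a suitable unit $a$, the pair $(f,a\epsilon')$ maps $\widehat{\pi'}$ into this fiber product. It induces an isomorphism of the quotients $\widehat\Z$, and it maps the commutator subgroup $\widehat{F'}$ onto $\widehat F$. An epimorphism between free profinite groups of the same finite rank is an isomorphism \cite{rz}. Therefore $\widehat{\pi'}\cong\widehat\pi$.

Xu's theorem \cite{xu} states that lattices in $PSL_2(\C)$ with isomorphic profinite completions are isomorphic. By Mostow--Prasad rigidity the knot exteriors are homeomorphic, and the theorem of C Gordon and J Luecke \cite{gl} completes the proof. \qed

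\section{Proof of Theorem \ref{C}}

\subsection{Permutation representations}

Let $J$ be the knot $8_{17}$. It is prime and fibered, and it differs from its reverse $-J$ \cite{kawauchi}. Let $k$ and $k'$ be the $(2,1)$--cables of $J\#J$ and $J\#(-J)$. Both are prime and fibered.

A homeomorphism of their exteriors would restrict to the exteriors of the companions. By \cite{gl} and uniqueness of prime decomposition, the two summands of $J\#(-J)$ would then be equal. So the exteriors differ. Since the knots are prime, their groups are not isomorphic \cite{whitten,gl}.

Write $X=X_1\cup_TX_2$, where $X_2$ is the exterior of the second summand $J$. Then $X'$ is obtained by regluing along the torus $T$ by $-1$. The class $\epsilon'$ equals $\epsilon$ on $X_1$ and $-\epsilon$ on $X_2$, and it is nonzero on $T$.

A homomorphism $\pi\to S_N$ is a pair $(\rho_1,\rho_2)$ of right actions of $\pi_1X_1$ and $\pi_1X_2$ on $\Omega=\{1,\dots,N\}$ that agree on $P=\pi_1T$. For $\pi'$, the two actions of $P$ must instead be inverse to each other.

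Let $O$ be an orbit of $\rho_2$, and let $n_O\Z$ be the image under $\epsilon$ of a point stabilizer. There is a unique function $h\colon O\to\Z/n_O$ that vanishes at the least point of $O$ and satisfies $h(zc)=h(z)+\epsilon(c)$. Since $\epsilon(P)=\epsilon(\pi_1X_2)$, each $P$--orbit in $O$ contains a zero of $h$. Let $z_0$ be the least such zero.

Define an involution $w$ of $\Omega$, on each $P$--orbit, by $z_0c\mapsto z_0c^{-1}$ for $c\in P$. It is well defined because $P$ is abelian. It inverts the action of $P$ and changes the sign of $h$. Hence
\[
\rho'=(\rho_1,\,w\rho_2w)
\]
is a representation of $\pi'$. With respect to $\epsilon'$, the action $w\rho_2w$ has the same orbits $O$, the same integers $n_O$ and the same functions $h$. The same construction applied to $\rho'$ therefore returns $\rho$. So $\rho\mapsto\rho'$ is a bijection.

The module $H_0(X;\Lambda\otimes\Z^N)$ is the free abelian group on the orbits of $\pi$ in $\Omega\times\Z$. These orbits are determined by $\rho_1$ and the data $O$, $n_O$, $h$. Thus $\Delta^0_\rho=\Delta^0_{\rho'}$.

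Over $\Q(t)$, the twisted complexes of $X$ and $T$ are acyclic, and hence so are those of $X_1$ and $X_2$. The torsions satisfy $\tau(X)\doteq\tau(X_1)\tau(X_2)/\tau(T)$. Passing to $X'$ only replaces $t$ by $t^{-1}$ in $\tau(X_2)$. Permutation representations are orthogonal, so by duality this changes $\tau(X_2)$ by a unit \cite{kitano,kl}.

By \eqref{wada}, $\Delta_\rho$ and $\Delta_{\rho'}$ agree up to a unit of $\Q[t^{\pm1}]$. Both are monic, because the knots are fibered. This proves (1).

\subsection{Regular representations}

Replace tubular neighborhoods of two components of the Borromean rings by the exteriors of nontrivial knots $J_1$ and $J_2$. Glue the longitude and meridian of each $J_i$ to the meridian and longitude of the component, respectively. The ambient manifold is again the $3$--sphere, and the third component becomes a knot $k$. By uniqueness of the torus decomposition, infinitely many knots arise in this way.

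The class $\epsilon$ vanishes on both gluing tori. If either $J_i$ is replaced by the unknot, then $k$ becomes trivial. Seifert's satellite formula gives $\Delta=1$, so the infinite cyclic cover of $X$ has trivial first homology. Hence the regular representation of every cyclic quotient has polynomial $1$.

Let $G$ be a noncyclic finite quotient; such quotients exist by residual finiteness. The group of each $J_i$ has nonabelian image in $G$. Otherwise the map to $G$ would kill the longitude of $J_i$, and would factor through the group of the unknot.

Cut the regular $G$--cover $Y$ along the preimages of the two tori. A piece over the exterior of $J_i$ has at least two boundary tori, because the image of its peripheral subgroup is abelian and hence proper. A piece over the Borromean exterior meets the preimages of both tori. So every vertex of the dual graph has valence at least two, and one of the tori is nonseparating in $Y$.

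Since $\epsilon$ vanishes on that torus, its nonzero class in $H_2Y$ lifts to $H_2(X;\Lambda\otimes\Z[G])$. This module is torsion-free, because $X$ has the homotopy type of a $2$--complex. It therefore has positive rank. As $\chi(X)=0$, the module $H_1(X;\Lambda\otimes\Z[G])$ also has positive rank, and its order is zero. This proves (2). \qed

\begin{remark}
The nonunit supplied by \cite{sw} or by Theorem \ref{A} is allowed to be zero. Part (2) shows that for regular representations this cannot be avoided.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bs} I Biswas, S Singh, \emph{Recognizing oriented knots from finite quotients with one marked element}, arXiv:2610.13260.

\bibitem{cf} D Cooper, D Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3--manifolds}, Geom. Topol. 23 (2019).

\bibitem{cdlms} G Cornelissen, B de Smit, X Li, M Marcolli, H Smit, \emph{Characterization of global fields by Dirichlet $L$--series}, Res. Number Theory 5 (2019).

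\bibitem{flp} A Fathi, F Laudenbach, V Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{fv07} S Friedl, S Vidussi, \emph{Nontrivial Alexander polynomials of knots and links}, Bull. Lond. Math. Soc. 39 (2007).

\bibitem{fvsurvey} S Friedl, S Vidussi, \emph{A survey of twisted Alexander polynomials}, in: The mathematics of knots, Springer (2011).

\bibitem{fv11} S Friedl, S Vidussi, \emph{Twisted Alexander polynomials detect fibered 3--manifolds}, Ann. of Math. 173 (2011).

\bibitem{fv13} S Friedl, S Vidussi, \emph{A vanishing theorem for twisted Alexander polynomials with applications to symplectic 4--manifolds}, J. Eur. Math. Soc. 15 (2013).

\bibitem{fv15} S Friedl, S Vidussi, \emph{The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. 707 (2015).

\bibitem{fw} D Futer, D\,T Wise, \emph{Cubulating random quotients of hyperbolic cubulated groups}, Trans. Amer. Math. Soc. Ser. B 11 (2024); arXiv:2106.04497.

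\bibitem{gl} C\,McA Gordon, J Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).

\bibitem{gm} D Groves, J\,F Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem{jiang} B Jiang, \emph{Estimation of the number of periodic orbits}, Pacific J. Math. 172 (1996).

\bibitem{jg} B Jiang, J Guo, \emph{Fixed points of surface diffeomorphisms}, Pacific J. Math. 160 (1993).

\bibitem{kawauchi} A Kawauchi, \emph{The invertibility problem on amphicheiral excellent knots}, Proc. Japan Acad. Ser. A 55 (1979).

\bibitem{kl} P Kirk, C Livingston, \emph{Twisted Alexander invariants, Reidemeister torsion, and Casson--Gordon invariants}, Topology 38 (1999).

\bibitem{kitano} T Kitano, \emph{Twisted Alexander polynomial and Reidemeister torsion}, Pacific J. Math. 174 (1996).

\bibitem{klassen} E Klassen, \emph{Representations of knot groups in $SU(2)$}, Trans. Amer. Math. Soc. 326 (1991).

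\bibitem{km} P\,B Kronheimer, T\,S Mrowka, \emph{Dehn surgery, the fundamental group and $SU(2)$}, Math. Res. Lett. 11 (2004).

\bibitem{lin} X-S Lin, \emph{Representations of knot groups and twisted Alexander polynomials}, Acta Math. Sin. (Engl. Ser.) 17 (2001).

\bibitem{liu} Y Liu, \emph{Finite-volume hyperbolic 3--manifolds are almost determined by their finite quotient groups}, Invent. Math. 231 (2023).

\bibitem{ln} D\,D Long, G\,A Niblo, \emph{Subgroup separability and 3--manifold groups}, Math. Z. 207 (1991).

\bibitem{mann} H\,B Mann, \emph{On linear relations between roots of unity}, Mathematika 12 (1965).

\bibitem{or} E Oreg\'on-Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. 27 (2023); arXiv:2003.12702.

\bibitem{osin} D Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem{rz} L Ribes, P Zalesskii, \emph{Profinite groups}, second edition, Springer (2010).

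\bibitem{sagw} M Sageev, D\,T Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{sw} D\,S Silver, S\,G Williams, \emph{Twisted Alexander polynomials detect the unknot}, Algebr. Geom. Topol. 6 (2006) 1893--1901.

\bibitem{wada} M Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology 33 (1994).

\bibitem{whitten} W Whitten, \emph{Knot complements and groups}, Topology 26 (1987).

\bibitem{wise} D\,T Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, Princeton Univ. Press (2021).

\bibitem{xu} X Xu, \emph{Profinite rigidity in lattices of $\mathrm{PSL}(2,\C)$}, arXiv:2608.07350.

\bibitem{zentner} R Zentner, \emph{Integer homology 3--spheres admit irreducible representations in $SL(2,\C)$}, Duke Math. J. 167 (2018).

\end{thebibliography}

\end{document}
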